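\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\WLTS}{\mathsf{WLTS}}
\newcommand{\last}{\operatorname{end}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\st}[1]{\xrightarrow{(#1)}}
\newcommand{\proofof}[1]{\subsection*{Proof of #1}}

\title{Weighted and Branching Bisimilarities\\ by Decomposing and Padding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A generalized open map may split the transitions of an execution before lifting
it. Dubut and Wi{\ss}mann introduced these maps and showed that they describe
weighted, probabilistic and branching bisimilarity, and that classical open maps
cannot describe the probabilistic case. We give short, self-contained proofs of
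these theorems. For weighted systems, a lifting is just a decomposition of the
weights leaving one state. For systems with internal moves, it is a lifting of
paths up to idle steps. A stuttering branching bisimulation, viewed as a
subsystem of a product, is then already a span of open maps, so that no
unfolding has to be built.
\end{abstract}

\section{Introduction}

Open maps~\cite{JNW} explain bisimilarity in terms of executions. One chooses
which systems count as paths and how paths grow, and one calls a morphism open
if every growth of a path in its codomain can be followed in its domain. Two
systems are bisimilar if they are the images of a common system under open maps.
This accounts for strong bisimilarity and, after a change of morphisms, for weak
bisimilarity~\cite{CN}.

Two other equivalences are harder to obtain. Weighted bisimilarity has a simple
coalgebraic description~\cite{GS,Klin}, but it lets one transition be matched by
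several lighter ones. Branching bisimilarity~\cite{GW} lets one transition be
matched by a sequence of transitions, with a constraint on the intermediate
states. It has been approached through prefix orders~\cite{BC} and
presheaves~\cite{BK}. Dubut and Wi{\ss}mann~\cite{DW} treat both equivalences by
allowing the lifted path to have a finer shape than the given one. Their main
result is that the resulting bisimilarity is coalgebraic bisimilarity for
weighted systems, and branching bisimilarity for systems with internal moves.

The proofs in~\cite{DW} compute with explicit coordinates on the shapes. In the
branching case they reduce to generating extensions, unfold a path bisimulation
into a tree, remove the idle steps from a lifting problem, and put them back into
its solution. They also quote the stuttering lemma of~\cite{GW}. We keep the idle
steps throughout. Lifts can then be concatenated, and everything follows by
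looking at the lift of one transition.

Several ingredients come from earlier work. The definitions and theorems are
those of~\cite{DW}. So are the use of weights $1/n$ for the impossibility, the two
basic moves of the weighted proof (lift the full weight, and rearrange within each
fibre), and the passage to sub-distributions. Refinement matrices for weights
appear in~\cite{GS,Klin}. Products with idle steps are standard~\cite{WN}, as is
matching a transition by a possibly idle step~\cite{GW,Basten}. Comparing paths up
to padding resembles the coloured traces of~\cite{GW}. De Nicola, Montanari and
Vaandrager~\cite{DMV} first saw that backward moves turn weak into branching
bisimilarity. Lemma~\ref{lem:stutter} is the stuttering lemma of~\cite{GW}, which
we prove with a variant of the stuttering closure of~\cite{GLT}.

Our contributions are the following.
\begin{enumerate}
\item One argument proves both forms of the impossibility theorem, with no
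  reduction to reachable paths (Section~\ref{sec:imp}).
\item A criterion for openness at a single state gives the weighted and
  probabilistic theorems, with no closure properties of open maps
  (Section~\ref{sec:weighted}). One clause of the weighted theorem is printed
  in~\cite{DW} without a positivity hypothesis. We show that its setting
  presupposes this hypothesis and that the clause is false without it
  (Remark~\ref{rem:pos}).
\item One lemma on lifts in a product gives the branching and weak theorems
  together (Section~\ref{sec:branching}).
\end{enumerate}
Section~\ref{sec:defs} recalls the definitions. Proofs that are not in the text
are given in full in the appendix, and none relies on an outside result. Numbered
references to~\cite{DW} follow the arXiv version.

\section{From Lifting Properties to Bisimilarity}
\label{sec:defs}

The data of~\cite{DW} consist of a category $\M$ of models, a set $V$ of
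\emph{shapes} with a model $Jv$ for each $v\in V$, and two categories $\E$ and
$\bS$ with object set $V$. Their arrows are called \emph{extensions} and
\emph{mergings}. Each has a functor to $\M$ that extends $J$, and we write $J$ for
both functors.

\begin{definition}\label{def:open}
A morphism $f\colon X\to Y$ is \emph{open} if for every $e\colon v\to w$ in $\E$
and every square $f\cdot\alpha=\beta\cdot Je$, with $\alpha\colon Jv\to X$ and
$\beta\colon Jw\to Y$, there are $e'\colon v\to u$ in $\E$, $s\colon u\to w$ in
$\bS$ and $\alpha'\colon Ju\to X$ such that
\[
 Js\cdot Je'=Je,\qquad \alpha'\cdot Je'=\alpha,\qquad f\cdot\alpha'=\beta\cdot Js .
\]
Two models are \emph{$(\E,\bS)$-bisimilar} if there is a span of open maps
between them.
\end{definition}

If $\bS$ has only identities, then $\alpha'$ is a diagonal of the square. This is
the classical notion~\cite{JNW}, for which we say \emph{$J$-open} and
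\emph{$J$-bisimilar}.

\begin{definition}\label{def:pathbis}
Suppose that $J0$ is initial in $\M$ for some shape $0$. A \emph{path
bisimulation} between $X$ and $Y$ is a set $\cR$ of spans
$(\alpha\colon Jv\to X,\ \beta\colon Jv\to Y)$ that contains the span of shape $0$
and satisfies the following condition, as well as its mirror image with $X$ and
$Y$ exchanged. If $(\alpha,\beta)\in\cR$ and $\alpha=\alpha'\cdot Je$ for an
extension $e\colon v\to w$, then there are $e'\colon v\to u$ in $\E$,
$s\colon u\to w$ in $\bS$ and $\beta'\colon Ju\to Y$ with
\[
 Js\cdot Je'=Je,\qquad \beta'\cdot Je'=\beta,\qquad (\alpha'\cdot Js,\beta')\in\cR .
\]
It is \emph{strong} if it is also closed under precomposition with $Je$ for all
extensions $e$.
\end{definition}

We fix a non-empty set $A$ of labels. Let $(K,+,0,\sqsubseteq)$ be a commutative
monoid with a partial order for which $+$ is monotone. We write $K^{(X)}$ for the
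finitely supported functions $X\to K$, added and ordered pointwise, and
$k\delta_x$ for the function with value $k$ at $x$ and $0$ elsewhere. A function
$f\colon X\to Y$ induces the additive and monotone map
\[
 f_*\colon K^{(X)}\to K^{(Y)},\qquad (f_*\mu)(y)=\textstyle\sum_{f(x)=y}\mu(x).
\]

\begin{definition}
A \emph{weighted system} is a set $X$ with an initial state and a map
$c\colon X\to K^{(A\times X)}$. Put $c_a(x)=c(x)(a,-)\in K^{(X)}$. A \emph{lax
homomorphism} $f\colon X\to Y$ preserves the initial state and satisfies
\[
 f_*c_a(x)\sqsubseteq c_a(fx)\qquad\text{for all $x\in X$ and $a\in A$.}
\]
It is \emph{proper at $x$} if these inequalities are equalities at $x$, and
\emph{proper} if it is so at every state. Two systems are \emph{coalgebraically
bisimilar} if there is a span of proper homomorphisms between them.
\end{definition}

The \emph{transitions} are the triples $(x,a,x')$ with $c_a(x)(x')\neq0$. A state
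is \emph{reachable} if a sequence of transitions leads to it from the initial
state, and a system is reachable if all its states are. A system is
\emph{probabilistic} if $K=\mathbb{R}_{\ge0}$ and the total weight leaving each
state is at most $1$.

\section{Probabilistic Bisimilarity and Classical Open Maps}
\label{sec:imp}

In this section, we reprove the result that makes mergings necessary. We test
against a system with a single state, because every square over it commutes.

\begin{theorem}[{\cite[Thm.~3.1]{DW}}]\label{thm:imp}
Let $\M$ be the category of probabilistic systems and lax homomorphisms. No
functor $J\colon\mathbb{P}\to\M$ has either of the following properties:
\begin{enumerate}
\item a morphism with reachable domain is $J$-open if and only if it is proper;
\item $J$-bisimilarity coincides with coalgebraic bisimilarity.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $a\in A$. Let $U_n$ have $n$ states and an $a$-transition of weight $1/n$ for
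each ordered pair of states, including loops. Let $D$ have one state and no
transition. The system $U_n$ is reachable and the map $U_n\to U_1$ is proper. So
either property yields, for every $n$, a span $U_1\leftarrow Z_n\to U_n$ whose
left leg is $J$-open. (In the first case, take $Z_n=U_n$.)

We claim that $D\to U_1$ is $J$-open. Consider a square formed by
$Je\colon Jv\to Jw$, $Jv\to D$ and $\beta\colon Jw\to U_1$. As $Jv$ maps to $D$, it
has no transitions. Hence the constant map from $Jv$ to the initial state of $Z_n$
is lax, and it forms a square with $Je$, $\beta$ and $Z_n\to U_1$. A diagonal gives
a morphism $Jw\to Z_n\to U_n$, so all weights of $Jw$ are at most $1/n$. This holds
for all $n$, so $Jw$ has no transitions. The constant map $Jw\to D$ is therefore
lax, and it is a diagonal of the original square.

Thus $D\to U_1$ is $J$-open, and $D$ and $U_1$ are $J$-bisimilar. But proper
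homomorphisms preserve the total weight leaving a state. So this map is not
proper, and these systems are not coalgebraically bisimilar. \qed
\end{proof}

\section{Open Maps for Weighted Systems}
\label{sec:weighted}

In this section, $\M$ is the category of weighted systems and lax homomorphisms.
We assume that $K$ is \emph{positively ordered}, that is, $0\sqsubseteq k$ for all
$k$. In particular, every summand lies below its sum.

\subsection{Shapes for Weighted Systems}

There are two kinds of shapes, and all their weights are non-zero.
\begin{itemize}
\item For a word $w=(a_1,k_1)\cdots(a_n,k_n)$, the system $Jw$ is a chain of $n$
  transitions with these labels and weights.
\item For a triple $(w,a,l_1\cdots l_m)$ with $m\ge1$, one attaches $m$ leaves to
  the last state of $Jw$, by $a$-transitions of weights $l_1,\dots,l_m$.
\end{itemize}
Besides identities, $\E_K$ contains the inclusions $w\to(w,a,l_1\cdots l_m)$. The
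category $\bS_K$ contains the identities on words, and an arrow
$(w,a,l'_1\cdots l'_{m'})\to(w,a,l_1\cdots l_m)$ for each way of cutting
$l'_1\cdots l'_{m'}$ into consecutive non-empty blocks with sums $l_1,\dots,l_m$.
This arrow fixes the chain and sends the $i$th block of leaves to the $i$th leaf.
A state is reachable exactly when it is the image of the last state under some
morphism $Jw\to X$ with $w$ a word.

\begin{definition}
$K$ is a \emph{rearrangement monoid} if, whenever
$\sum_i l_i\sqsubseteq\sum_j k_j$ for non-empty finite families, there is a matrix
$(t_{ij})$ over $K$ with $\sum_j t_{ij}=l_i$ for all $i$ and
$\sum_i t_{ij}\sqsubseteq k_j$ for all $j$.
\end{definition}

\subsection{Open Maps and Proper Homomorphisms}

Only the last state of the chain matters in a lifting problem, and a block of
leaves matters only through the element of $K^{(X)}$ that it defines. This
removes the shapes from the discussion.

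\begin{lemma}\label{lem:local}
A lax homomorphism $f\colon X\to Y$ is open if and only if the following holds for
every reachable $x\in X$ and every $a\in A$. Whenever
\begin{equation}\label{eq:premise}
 l_1\delta_{y_1}+\dots+l_m\delta_{y_m}\sqsubseteq c_a(fx)
\end{equation}
with $m\ge0$, $l_i\neq0$ and $y_i\in Y$, there are $\mu_1,\dots,\mu_m\in K^{(X)}$
such that
\begin{equation}\label{eq:split}
 f_*\mu_i=l_i\delta_{y_i}\ \text{ for all $i$,}\qquad
 \mu_1+\dots+\mu_m\sqsubseteq c_a(x).
\end{equation}
\end{lemma}

\begin{theorem}[{\cite[Thm.~5.6]{DW}}]\label{thm:weighted}
Let $K$ be positively ordered.
\begin{enumerate}
\item An open map is proper at every reachable state. In particular, it is proper
  if its domain is reachable.
\item If $K$ is a rearrangement monoid, every proper homomorphism is open.
\item If $K$ is a rearrangement monoid, $(\E_K,\bS_K)$-bisimilarity coincides with
  coalgebraic bisimilarity.
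\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:pos}
In~\cite{DW}, item~2 is printed without positivity. However, the inclusion
$Jw\to J(w,a,l)$ is lax only if $0\sqsubseteq l$. So $J$ is a functor
$\E_K\to\M$ only when $K$ is positively ordered.

Moreover, item~2 fails for the rearrangement monoid $(\mathbb{Z},+,0,\le)$, whether
or not one discards the inclusions that are not lax. Using one label $a$, let $X$
have the transitions $x_0\tr{1}x_1$, $x_1\tr{1}x_2$ and $x_1\tr{-1}x_3$. Let $Y$
have states $y_0,y_1,y_2$ and the single transition $y_0\tr{1}y_1$. The initial
states are $x_0$ and $y_0$. The map with $x_0\mapsto y_0$, $x_1\mapsto y_1$ and
$x_2,x_3\mapsto y_2$ is proper. The transition of $Y$ gives a square for the
extension $\varepsilon\to(\varepsilon,a,1)$, and a solution would have to send a
leaf to $x_1$. Laxness at that leaf would require $0\le-1$.
\end{remark}

\subsection{The Case of Sub-distributions}

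For probabilistic systems, one keeps only the shapes $v$ such that $Jv$ is
probabilistic.

\begin{corollary}[{\cite[Thm.~5.10]{DW}}]\label{cor:prob}
In the category of probabilistic systems with these shapes, open maps with
reachable domain are proper, proper homomorphisms are open, and
$(\E,\bS)$-bisimilarity coincides with coalgebraic bisimilarity.
\end{corollary}

\section{Open Maps for Branching Bisimilarity}
\label{sec:branching}

In this section, $A$ contains an internal label $\tau$, and systems are labelled
transition systems (LTSs) with an initial state. We show that weak and branching
bisimulations differ in one respect: lifts must \emph{end} in the relation for
the former, and \emph{stay} in it for the latter.

\subsection{LTSs with Idle Steps and their Bisimulations}

A \emph{step} $x\st{a}x'$ is a transition $x\tr{a}x'$ or an \emph{idle step}, for
which $a=\tau$ and $x=x'$. The morphisms of the category $\WLTS$ are the functions
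that preserve the initial state and send steps to steps with the same label. A
\emph{path} is a finite, possibly empty, sequence of consecutive steps from some
state. A \emph{run} is a path from the initial state. We write $\last(p)$ for the
last state of a path $p$, and $\Rightarrow$ for the reflexive and transitive
closure of $\tr{\tau}$.

\begin{definition}\label{def:bis}
Let $R\subseteq X\times Y$ contain the pair of initial states. The following
conditions are required for all $(x,y)\in R$ and $x\tr{a}x'$, and symmetrically for
the transitions of $y$.
\begin{itemize}
\item $R$ is a \emph{weak bisimulation} if $(x',y')\in R$ for some $y'$ with
  $y\Rightarrow y'$ when $a=\tau$, and $y\Rightarrow\tr{a}\Rightarrow y'$ otherwise.
\item $R$ is a \emph{branching bisimulation} if either $a=\tau$ and $(x',y)\in R$, or
  there are transitions
  \[
   y=y_0\tr{\tau}\cdots\tr{\tau}y_n\tr{a}y'_1\tr{\tau}\cdots\tr{\tau}y'_m
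   \qquad(n\ge0,\ m\ge1)
  \]
  with $(x,y_n),(x',y'_1),(x',y'_m)\in R$. It is \emph{stuttering} if, in the second
  case, they can be chosen with all $(x,y_i)$ and all $(x',y'_j)$ in $R$.
\end{itemize}
\end{definition}

\subsection{Generalized Open Maps as Liftings up to Padding}

The shapes are the words $v\in A^*$, and $Jv$ is the linear LTS that spells $v$.
The extensions are the prefix inclusions. A merging $s\colon u\to w$ is a choice of
occurrences of $\tau$ in $u$ whose deletion leaves $w$, and $Js$ contracts the
corresponding transitions.

These are the data of~\cite[Sect.~6.2]{DW}. There, a merging is encoded by one
monotone surjection for each block of $\tau$'s, and $\E$ is the free category on
the inclusions that add at most one visible letter. The image of that category
under $J$ consists of all prefix inclusions, and Definitions~\ref{def:open}
and~\ref{def:pathbis} depend only on this image.

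\begin{definition}
A \emph{padding} of a path is obtained from it by inserting idle steps. Let
$f\colon Z\to X$ be a morphism, $z\in Z$, and $q$ a path from $f(z)$. An
\emph{$f$-lift} of $q$ from $z$ is a path $p$ from $z$ whose image $fp$ is a padding
of $q$.
\end{definition}

The \emph{product} $X\times Y$ starts in the pair of initial states, and has a
transition $(x,y)\tr{a}(x',y')$ whenever $x\st{a}x'$ and $y\st{a}y'$. Its
projections $\pi_X$ and $\pi_Y$ are morphisms, and a span $X\leftarrow Jv\to Y$ is
the same thing as a run of $X\times Y$ labelled $v$. Below, $\pi$ ranges over the
two projections.

\begin{lemma}\label{lem:dict}
\begin{enumerate}
\item A morphism $f\colon Z\to X$ is open if and only if, for every reachable $z$,
  every path from $f(z)$ has an $f$-lift from $z$.
\item A set $\cR$ of runs of $X\times Y$ is a path bisimulation if and only if it
  contains the empty run and, for all $r\in\cR$ and both $\pi$, every path from
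  $\pi(\last r)$ has a $\pi$-lift $p$ from $\last r$ with $rp\in\cR$. It is strong if
  and only if it is moreover closed under prefixes.
\end{enumerate}
\end{lemma}

\subsection{Comparison of the Bisimilarities}

The classical bisimulations can be expressed in the same terms.

\begin{lemma}\label{lem:key}
Let $R\subseteq X\times Y$ contain the pair of initial states. Then $R$ is a weak
(resp.\ stuttering branching) bisimulation if and only if, for all $z\in R$ and both
$\pi$, every path from $\pi(z)$ has a $\pi$-lift from $z$ that ends in $R$ (resp.\ stays
in $R$). It suffices to check this for paths consisting of one transition.
\end{lemma}

\begin{lemma}\label{lem:stutter}
Every branching bisimulation is contained in a stuttering one.
\end{lemma}

The theorem now follows by comparing Lemmas~\ref{lem:dict} and~\ref{lem:key}. We
regard $R\subseteq X\times Y$ as a subsystem of the product, with all the transitions
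between its elements.

\begin{theorem}[{\cite[Thms.~6.8 and 6.9, Table~1]{DW}}]\label{thm:branching}
Let $X$ and $Y$ be LTSs.
\begin{enumerate}
\item If $R$ is a stuttering branching bisimulation, then $X\leftarrow R\to Y$ is a
  span of open maps, and the runs that stay in $R$ form a strong path bisimulation.
\item If $R$ is a weak bisimulation, then the runs that end in $R$ form a path
  bisimulation.
\item If $\cR$ is a path bisimulation, then $\check{\cR}=\{\last r\mid r\in\cR\}$ is a
  weak bisimulation. If $\cR$ is strong, then $\check{\cR}$ is a stuttering branching
  bisimulation.
\item If $X\xleftarrow{f}Z\xrightarrow{g}Y$ is a span of open maps, then
  $\{(fz,gz)\mid z\text{ reachable}\}$ is a stuttering branching bisimulation.
\end{enumerate}
Consequently, the notions in each row of Table~\ref{tab:all} coincide.
\end{theorem}

\begin{table}[h]
\caption{Bisimilarities of LTSs with internal moves.}\label{tab:all}
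\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
on states & on runs & by spans\\
\midrule
branching bisimilarity & strong path bisimilarity & $(\E,\bS)$-bisimilarity\\
weak bisimilarity & path bisimilarity & \\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusions and Future Work}

We have derived the characterization theorems of~\cite{DW} by describing what a
merging does to a morphism out of a shape. It decomposes weights in one case and
inserts idle steps in the other. In both cases, openness can then be tested one
state at a time, and the general theory of generalized open maps is not needed.
It would be interesting to know whether the two descriptions can be combined for
systems that have both probabilities and internal moves.

\appendix

\section{Proofs of Section~\ref{sec:weighted}}

\proofof{Lemma~\ref{lem:local}}
Squares for identity extensions have a trivial solution, and the case $m=0$ of the
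condition holds by positivity. So consider an extension $w\to(w,a,l_1\cdots l_m)$
and a morphism $\alpha\colon Jw\to X$ that sends the last state to $x$.

By positivity, laxness is automatic at a state and label with no outgoing
transition. Completing $\alpha$ to a square therefore means choosing images
$y_1,\dots,y_m$ of the leaves that satisfy~\eqref{eq:premise}. For the same reason,
a solution of this square consists of non-empty lists $B_1,\dots,B_m$ of pairs
$(k,x')\in(K\setminus\{0\})\times X$, one pair for each new leaf, such that:
\begin{itemize}
\item the weights in $B_i$ sum to $l_i$, and its states lie in $f^{-1}(y_i)$;
\item the elements $\mu_i=\sum_{(k,x')\in B_i}k\delta_{x'}$ satisfy
  $\sum_i\mu_i\sqsubseteq c_a(x)$.
\end{itemize}
Such $\mu_i$ satisfy~\eqref{eq:split}. Conversely, given~\eqref{eq:split}, let $B_i$
list the pairs $(\mu_i(x'),x')$ for $x'$ in the support of $\mu_i$. Since
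$\mu_i(x')\sqsubseteq(f_*\mu_i)(fx')$, this support lies in $f^{-1}(y_i)$. So the
weights in $B_i$ sum to $l_i\neq0$, and $B_i$ is non-empty. \qed

\proofof{Theorem~\ref{thm:weighted}}
1. Let $x$ be reachable, and write $c_a(fx)=\sum_i l_i\delta_{y_i}$ with all
$l_i\neq0$. Lemma~\ref{lem:local} and laxness give
\[
 c_a(fx)=f_*\Big(\sum_i\mu_i\Big)\sqsubseteq f_*c_a(x)\sqsubseteq c_a(fx).
\]

\noindent
2. Let $f$ be proper and assume~\eqref{eq:premise}. For each
$y\in\{y_1,\dots,y_m\}$, let $X_y$ be the part of the support of $c_a(x)$ that lies in
$f^{-1}(y)$. Evaluating~\eqref{eq:premise} at $y$ gives
\[
 \sum_{i\,:\,y_i=y}l_i\ \sqsubseteq\ \sum_{x'\in X_y}c_a(x)(x').
\]
The left side is non-zero, so $X_y$ is non-empty. Choose a rearrangement matrix for
this inequality. For each $i$ with $y_i=y$, let $\mu_i$ be its $i$th row, extended by
$0$ outside $X_y$. As the sets $X_y$ are disjoint, the row and column conditions
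give~\eqref{eq:split}.

\smallskip\noindent
3. A span of proper homomorphisms is a span of open maps by item~2. Conversely, take
a span of open maps. The reachable states of its apex are closed under transitions,
so they form a system with the same weights. Both legs are proper on that system by
item~1. \qed

\proofof{Corollary~\ref{cor:prob}}
The monoid $\mathbb{R}_{\ge0}$ is a rearrangement monoid: put $\kappa=\sum_jk_j$ and
$t_{ij}=l_ik_j/\kappa$, or $t_{ij}=0$ if $\kappa=0$. Since $f_*$ preserves total weight,
a system with a lax homomorphism to a probabilistic system is itself probabilistic.
This applies to every system in a square, a solution or a span over probabilistic
systems. Hence restricting to probabilistic systems and shapes changes neither
openness nor the two bisimilarities, and Theorem~\ref{thm:weighted} applies. \qed

\section{Proofs of Section~\ref{sec:branching}}

\proofof{Lemma~\ref{lem:dict}}
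A morphism out of $Jv$ is a run labelled $v$. Precomposing it with an extension takes
a prefix, and precomposing it with a merging inserts idle steps at the contracted
positions. For $e\colon v\to vw$, the equation $Js\cdot Je'=Je$ says that $u=vw'$ and
that $s$ deletes letters from $w'$ only. So if $r_0$ is a run labelled $v$ and $q$ is
a path labelled $w$ from $\last r_0$, the runs $(r_0q)\cdot Js$ obtained from such pairs
$(e',s)$ are exactly the runs $r_0q'$ with $q'$ a padding of $q$.

A square as in Definition~\ref{def:open} consists of a run $r$ of $Z$ and a run
$(fr)q$ of $X$. The other two equations of that definition say that $\alpha'=rp$ and
$fp=q'$. This proves item~1. In Definition~\ref{def:pathbis}, put $r=(\alpha,\beta)$ and
$\alpha'=\alpha q$. The new span is then a run $rp$ with $\pi_Xp=q'$. Together with the
mirror image, this proves item~2. \qed

\proofof{Lemma~\ref{lem:key}}
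Empty paths and idle steps lift to themselves, and lifts that end in $R$ can be
concatenated. So only single transitions matter. By symmetry, consider $(x,y)\in R$ and
$x\tr{a}x'$. A $\pi_X$-lift of this transition is a path
\[
 (x,y_0)\st{\tau}\cdots\st{\tau}(x,y_n)\st{a}(x',y'_1)\st{\tau}\cdots\st{\tau}(x',y'_m),
 \qquad y_0=y .
\]
There is such a path ending in $(x',y')$ exactly when
$y\Rightarrow\st{a}\Rightarrow y'$. This proves the statement for weak bisimulations.

For a stuttering branching bisimulation, the first alternative of
Definition~\ref{def:bis} gives the lift $(x,y)\st{\tau}(x',y)$, and the second gives
the displayed lift. Both stay in $R$.

Conversely, take a lift that stays in $R$. Cut it after $(x',y'_1)$ and delete idle
steps, so that $y_0\tr{\tau}\cdots\tr{\tau}y_n$ consists of transitions. If
$y_n\st{a}y'_1$ is a transition, the second alternative holds. Otherwise $a=\tau$ and
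$(x',y_n)\in R$. Then the first alternative holds if $n=0$. If $n>0$, the second holds
with $y_{n-1}\tr{\tau}y_n$ as the matching transition. \qed

\proofof{Lemma~\ref{lem:stutter}}
Let $R$ be a branching bisimulation. Define $R'\supseteq R$ by
\[
 x\mathrel{R'}y\quad\text{iff}\quad
 x\Rightarrow x_1\mathrel{R}y\ \text{ for some $x_1$,}\quad\text{and}\quad
 y\Rightarrow y_1,\ x\mathrel{R}y_1\ \text{ for some $y_1$.}
\]
Let $x\mathrel{R'}y$ with witnesses $x_1,y_1$, and let $x\tr{a}x'$. From
$x\mathrel{R}y_1$ we get $y_1\Rightarrow y_2\st{a}y'$ with $x\mathrel{R}y_2$ and
$x'\mathrel{R}y'$. Let $t$ be any state on the path $y\Rightarrow y_1\Rightarrow y_2$.
Starting from $x_1\mathrel{R}y$ and matching the transitions of $y\Rightarrow t$ one at
a time, we get $x\Rightarrow x_1\Rightarrow x_2\mathrel{R}t$ for some $x_2$. Also
$t\Rightarrow y_2$ and $x\mathrel{R}y_2$. Hence $x\mathrel{R'}t$.

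Thus $(x,y)\st{\tau}\cdots\st{\tau}(x,y_2)\st{a}(x',y')$ is a lift that stays in $R'$.
The transitions of $y$ are treated symmetrically, and Lemma~\ref{lem:key} applies. \qed

\proofof{Theorem~\ref{thm:branching}}
1 and 2. Lemma~\ref{lem:key} provides the lifts that Lemma~\ref{lem:dict} asks for, and
the runs that stay in $R$ are closed under prefixes.

\smallskip\noindent
3. For $r\in\cR$, a lift $p$ with $rp\in\cR$ ends in $\check{\cR}$. If $\cR$ is closed
under prefixes, then $p$ stays in $\check{\cR}$. Apply Lemma~\ref{lem:key}.

\smallskip\noindent
4. An $f$-lift from a reachable state $z$ visits only reachable states. So its image
under $\langle f,g\rangle\colon Z\to X\times Y$ is a $\pi_X$-lift from $(fz,gz)$ that
stays in the given relation. The same holds for $g$ and $\pi_Y$. Apply
Lemmas~\ref{lem:dict} and~\ref{lem:key}.

\smallskip\noindent
The first row of Table~\ref{tab:all} follows from items 1, 3 and 4 with
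Lemma~\ref{lem:stutter}. The second follows from items 2 and 3. \qed

\end{document}
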